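# A lower bound on the exchange-correlation energy of a two-dimensional electron gas in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational calculations with Landau-level mixing bound the exchange-correlation energy of the two-dimensional electron gas only from above. We derive a lower bound which includes all Landau levels and holds at every density, filling factor and particle number. In its simplest form it involves only the energy of a charged Bose gas of larger mass at zero field, a system with no sign problem. Published Monte Carlo energies then confine the exact exchange-correlation energy at $\nu=1$, 1/3, 1/5 and 1/7 to intervals less than 1% wide, for $r_s$ from 0 to 50 (35 at $\nu=1$). This limits the error of any variational, fixed-phase or neural-network energy in these intervals. The bound is one case of a variational principle which is exact for the harmonic Wigner crystal in any field. We give it in closed form for use in current-density functional theory.

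## I. Introduction

Current-density functional theory (CDFT) [1] describes quantum dots, wires and other inhomogeneous electron systems in a magnetic field. Its local approximation requires the exchange-correlation energy $\bar\varepsilon_{xc}(r_s,\nu)$ of the uniform gas, as a function of the density parameter $r_s$ and the filling factor $\nu$. The dependence on $r_s$ comes from Landau-level mixing. Price and Das Sarma [2] computed it by variational Monte Carlo (VMC) for 66 electrons at $\nu=1/7$, 1/5, 1/3, 1 and 2. Mixing has also been treated by fixed-phase diffusion Monte Carlo [3,4], by perturbation theory [5] and with neural-network wavefunctions [6,7]. The nonperturbative methods all give upper bounds, and cannot say how much lower the true energy lies.

Accurate lower bounds have recently been obtained by the bootstrap method [8], which Gao and Wang [9] have carried to the thermodynamic limit with an accuracy of 0.2–1.6%. These results concern a single Landau level. Mixing lowers the energy, so they are not lower bounds at $r_s>0$. There the bounds known to us are the classical energy of the triangular lattice [10,11] and the diamagnetic inequality [12]. At $\nu=1/3$ and small $r_s$ they miss by about 10% and 5%, respectively.

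In this paper we derive a bound which reduces this figure to 0.5%. We start from a one-particle inequality of Loss and Thaller [13], stated as Proposition 4.1 of Ref. [14]. For a constant field $B$ in the plane and $0\le c\le1$,

$$\int|(-i\nabla+\mathbf A)\psi|^2\ \ge\ (1-c^2)\int\big|\nabla|\psi|\big|^2+cB\int|\psi|^2. \tag{1}$$

A related local bound, involving the vorticity, was found by Sen and Tellgren [15]. We extend (1) by replacing the number $c$ with an arbitrary antisymmetric matrix field on the many-particle configuration space. Each such field gives a Hamiltonian without a sign problem whose ground state lies below that of the electrons. Regarding the modulus of a quantum Hall wavefunction as a Bose wavefunction is familiar from composite-boson theory [16]. Our bosons carry no gauge field, and the comparison is an exact inequality.

We measure lengths in units of $a=(\pi n)^{-1/2}$, where $n$ is the density, and energies in units of $e^2/\epsilon a$. Multiplying an energy by $\sqrt{\nu/2}$ converts it to units of $e^2/\epsilon\ell$, with $\ell$ the magnetic length. The ground-state energy $E$ of $N$ spin-polarized electrons defines $\bar\varepsilon_{xc}$ by

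$$\frac EN=\frac{\tau(\nu)}{r_s}+\bar\varepsilon_{xc}(r_s,\nu),\qquad \tau(\nu)=\frac{p^2+(2p+1)(\nu-p)}{\nu^2}, \tag{2}$$

where $p$ is the integer part of $\nu$. The first term is the kinetic energy without interactions, and $\tau=1/\nu$ for $\nu\le1$.

Let $e_B(R)$ be the ground-state energy per particle of the zero-field charged Bose gas with density parameter $R$, in the same units. Our main result for $\nu\le 1$ is

$$\boxed{\ \bar\varepsilon_{xc}(r_s,\nu)\ \ge\ e_B(R)-\frac{1}{\nu\left[R+\sqrt{R(R-r_s)}\right]}\quad\text{for every }R\ge r_s.\ } \tag{3}$$

The derivation makes no assumption about the nature of the ground state. We have done no simulations. The numerical values below come from inserting published energies into (3), and carry the uncertainties of those energies.

## II. Lower-bound method

We place $N$ electrons on a flat torus of area $\pi N$, threaded by $N/\nu$ flux quanta. Greek indices label the $2N$ coordinates $X=(x_1,y_1,\dots,x_N,y_N)$, and repeated indices are summed. The Hamiltonian is

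$$H=\frac1{2r_s}\Pi_\alpha\Pi_\alpha+V(X),\qquad \Pi_\alpha=-i\partial_\alpha+A_\alpha, \tag{4}$$

where $V$ is the Ewald energy of the electrons and their neutralizing background. The momenta satisfy

$$[\Pi_\alpha,\Pi_\beta]=-iF_{\alpha\beta},\qquad F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha=\frac2\nu J_{\alpha\beta}. \tag{5}$$

The only nonzero elements of $J$ are $J_{x_iy_i}=-J_{y_ix_i}=1$.

The potential energy depends only on $|\psi|$. Our task is therefore to bound the kinetic energy in terms of $|\psi|$, while losing as little as possible. It is enough to consider smooth normalized $\psi$. These are dense among states of finite kinetic energy, and the Coulomb energy is continuous in that norm.

### A. Amplitude and current

Define the amplitude and the gauge-invariant current in configuration space,

$$u=|\psi|,\qquad j_\alpha=\mathrm{Re}\,(\bar\psi\,\Pi_\alpha\psi).$$

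Both are periodic. The current is smooth, and $u$ is Lipschitz continuous. Put $w_\alpha=j_\alpha/u$ where $u\ne0$, and $w_\alpha=0$ elsewhere. Since $\mathrm{Im}(\bar\psi\,\Pi_\alpha\psi)=-u\,\partial_\alpha u$, we have

$$\Pi_\alpha\psi=\frac{\psi}{u}\,(w_\alpha-i\partial_\alpha u) \tag{6}$$

wherever $\psi\neq0$. On the zero set of $\psi$, both $\Pi\psi$ and $\nabla u$ vanish almost everywhere. Hence

$$\int|\Pi\psi|^2=\int|\nabla u|^2+\int|w|^2 . \tag{7}$$

Dropping the last term gives the diamagnetic inequality. In a magnetic field that term cannot vanish, however, because the curl of the current is constrained. Using $\partial_\alpha(\bar\phi\chi)=i[\bar\phi\,\Pi_\alpha\chi-\overline{\Pi_\alpha\phi}\,\chi]$, and then (5) and (6), we find

$$
\begin{aligned}
\partial_\alpha j_\beta-\partial_\beta j_\alpha&=F_{\alpha\beta}u^2+2\,\mathrm{Im}\big(\overline{\Pi_\alpha\psi}\;\Pi_\beta\psi\big)\\
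&=F_{\alpha\beta}u^2+2\,(w_\beta\,\partial_\alpha u-w_\alpha\,\partial_\beta u).
\end{aligned}\tag{8}
$$

The first line is an identity between smooth functions, and the second holds almost everywhere. We have never introduced the phase of $\psi$, so its vortices and nodes produce no singular terms.

### B. Sign-free comparison Hamiltonians

We impose (8) with a Lagrange multiplier. Let $C_{\alpha\beta}(X)$ be any smooth, periodic, real antisymmetric matrix field with $CC^T<1$, and define

$$d_\beta=\partial_\alpha C_{\alpha\beta},\qquad g_\beta=C_{\alpha\beta}\,\partial_\alpha u+\tfrac12d_\beta\,u. \tag{9}$$

Multiply (8) by $\frac12C_{\alpha\beta}$ and integrate. After an integration by parts the left side is $-\int u\,d\cdot w$. The right side is $\int[\frac12C_{\alpha\beta}F_{\alpha\beta}u^2+2C_{\alpha\beta}(\partial_\alpha u)w_\beta]$. Therefore

$$-2\int g\cdot w=\frac12\int C_{\alpha\beta}F_{\alpha\beta}\,u^2 . \tag{10}$$

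Now substitute $|w|^2=|w+g|^2-|g|^2-2g\cdot w$ in (7). The last term is given by (10), and a second integration by parts gives

$$\int|g|^2=\int\nabla u\cdot CC^T\nabla u+\int\Big[\tfrac14|d|^2-\tfrac12\nabla\cdot(Cd)\Big]u^2 .$$

We obtain the identity

$$\langle\psi|H|\psi\rangle=\langle u|H_C|u\rangle+\frac1{2r_s}\int|w+g|^2, \tag{11}$$

where

$$H_C=-\frac1{2r_s}\nabla\cdot(1-CC^T)\nabla+V+\frac1{2r_s}\Big[\tfrac12C_{\alpha\beta}F_{\alpha\beta}-\tfrac14|d|^2+\tfrac12\nabla\cdot(Cd)\Big]. \tag{12}$$

The last term of (11) is nonnegative, and $u$ is normalized. If $E_C$ is the lowest eigenvalue of $H_C$, it follows that

$$E\ \ge\ E_C\qquad\text{for every admissible } C. \tag{13}$$

The operator $H_C$ is a diffusion operator plus a real potential. Its imaginary-time propagator is positive, so $E_C$ can be found by diffusion Monte Carlo (DMC) with no constraint on nodes or phases.

Equation (13) is thus a counterpart of the fixed-phase method [3]. There one chooses a phase, solves a Bose problem, and obtains an upper bound. Here one chooses $C$, solves a Bose problem, and obtains a lower bound. Because $g$ is linear in $C$, the form $\langle u|H_C|u\rangle$ is concave in $C$, and so is its minimum $E_C$. Any local maximum of $E_C$ is therefore the best bound of this type.

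The argument has not used the form of $V$ or the uniformity of the field. It applies equally to layers of finite thickness and to external potentials. It also bounds the total energy for any spin polarization, since (11) can be applied to each spin component of $\psi$ and the results added.

### C. The uniform electron gas

The simplest choice is $C=cJ$ with constant $0\le c<1$, which amounts to using (1) for each electron. Then $d=0$, $CC^T=c^2$ and $\frac12C_{\alpha\beta}F_{\alpha\beta}=2cN/\nu$, so that

$$H_C=-\frac1{2R}\nabla^2+V+\frac{Nc}{\nu r_s},\qquad R=\frac{r_s}{1-c^2}. \tag{14}$$

The lowest eigenfunction $u_B$ of this operator is positive, and therefore symmetric in the particles. It is the ground state of the charged Bose gas at the same density, with the mass increased by a factor $1/(1-c^2)$. Equations (2) and (13) give, at any filling,

$$\bar\varepsilon_{xc}(r_s,\nu)\ \ge\ e_B(R)-\frac{\tau(\nu)-c/\nu}{r_s},\qquad c=\sqrt{1-r_s/R}. \tag{15}$$

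For $\nu\le1$ the subtracted term is $(1-c)/(\nu r_s)=1/[\nu R(1+c)]$, which proves (3). The inequality holds for each $N$, with electrons and bosons in the same cell, and so also in the thermodynamic limit.

The two earlier bounds are the end points of this family. At $R=r_s$ we recover the diamagnetic inequality, and as $R\to\infty$ Eq. (3) reduces to the minimum of the classical energy. The best value lies between them. Let $t_B(R)=-R^2e_B'(R)$, so that $t_B/R$ is the kinetic energy per boson. Then (15) is stationary in $c$ when

$$2\nu c\,t_B(R)=1. \tag{16}$$

To interpret this condition, write $t=(2N)^{-1}\int|\nabla u|^2$ for an arbitrary electron state. Equation (10) with $C\propto J$ and the Schwarz inequality give

$$\frac1{2N}\int|\Pi\psi|^2\ \ge\ t+\frac1{4\nu^2t}=\frac1\nu+\frac1t\Big(t-\frac1{2\nu}\Big)^2. \tag{17}$$

Every state in the lowest Landau level (LLL) therefore has $t=1/(2\nu)$, which is a case of an identity of Carlen [17]. Among all amplitudes with a given $t$, the Bose ground state with $t_B=t$ has the least potential energy. Electrons can lower their potential energy further by increasing $t$, but the last term of (17) sets a minimum cost in Landau-level mixing. The optimized bound balances these two effects.

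### D. The Wigner crystal

The harmonic crystal provides an analytic test. We prove in Appendix A that (13) is an equality for any positive harmonic potential in any uniform field, with a suitable constant matrix $C$. The general bound thus reproduces the full magnetophonon zero-point energy.

Little is lost by keeping only $C=cJ$. In the harmonic approximation $e_B(R)=e_M+\gamma R^{-1/2}$, with $e_M=-1.106103$ and $\gamma=0.814$ [10,18]. Maximizing (15) over $c$ for $\nu\le1$ gives

$$e_M+\sqrt{\frac{\gamma^2}{r_s}+\frac1{\nu^2r_s^2}}-\frac1{\nu r_s}. \tag{18}$$

As $r_s\to0$ this becomes $e_M+\gamma^2\nu/2=e_M+0.331\nu$. The correlated crystal of Lam and Girvin [19] has energy $e_M+0.341\nu+\cdots$. A single parameter therefore recovers 97% of the zero-point term in the LLL.

## III. Implementation of the bound

De Palo, Conti and Moroni [20] have computed the energy of the two-dimensional Bose fluid with $1/r$ interactions by DMC, and extrapolated it to infinite size. Their values in rydbergs, multiplied by $R/2$, are:

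| $R$ | 2 | 5 | 10 | 20 | 40 | 75 |
|---|---|---|---|---|---|---|
| energy | −0.6740(2) | −0.7976(1) | −0.8740(3) | −0.93387(8) | −0.9797(2) | −1.0112(2) |

These energies contain no fixed-node or fixed-phase approximation. In our units the fit given in Ref. [20] is

$$e_{\rm fl}(R)=-\tfrac12\Big[0.2297R^{-40/21}+0.161R^{-26/21}+0.0594R^{-1/2}+0.01017\Big]^{-7/40}. \tag{19}$$

The same work finds that the bosons crystallize near $R=60$. For the crystal we use the fit of Drummond and Needs [18],

$$e_{\rm cr}(R)=e_M+\frac{0.814}{R^{1/2}}+\frac{0.113743}{R}-\frac{1.184994}{R^{3/2}}+\frac{3.097610}{R^2}. \tag{20}$$

We take $e_B=e_{\rm fl}$ for $R\le60$, and the lower of (19) and (20) for larger $R$.

Equation (20) is a less direct input than (19). It joins fixed-node energies of the ferromagnetic electron crystal at $R\le50$ to the harmonic limit, and using it for bosons neglects exchange in the dilute crystal. We mark the entries which depend on it. As a check, the two fits cross between $R=60$ and 65, and at $R=75$ Eq. (20) lies only $7\times10^{-4}$ below the simulated fluid.

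Every $R\ge r_s$ gives a valid bound, so (16) need not be solved accurately. For $\nu\le1$ the choice

$$R=r_s+\frac2\nu+\frac3{2\nu^2} \tag{21}$$

reproduces the bounds tabulated below to within $10^{-3}$. Equations (3) and (19)–(21) together give a closed expression in $r_s$ and $\nu$. No parameterization of $\bar\varepsilon_{xc}$ used in CDFT should fall below it by more than the uncertainty in $e_B$, either at the quantum Hall fractions or between them.

## IV. Results

Table I compares the lower bound with the Coulomb energies of Price and Das Sarma [2]. At $\nu=1$, 1/3, 1/5 and 1/7 the two differ by 0.2–0.9% at every tabulated density. Each of these intervals is more than five times narrower than the one left by the classical bound $e_M$.

We also list the best bound that follows from the diamagnetic inequality. Equation (2) can be written

$$\bar\varepsilon_{xc}=\min_\psi\Big[\frac{k}{r_s}+\frac{\langle V\rangle}{N}\Big],\qquad k=\frac1{2N}\int|\Pi\psi|^2-\tau\ \ge0, \tag{22}$$

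so $\bar\varepsilon_{xc}$ cannot increase with $r_s$. The case $c=0$ may then be applied at any $R\ge r_s$, giving $\bar\varepsilon_{xc}\ge e_B(R)-\tau/R$. For $\nu\le1$ and $r_s\le20$ our intervals are at least three times narrower than the resulting ones. At $\nu=1/3$ and $r_s=2$ they are nine times narrower.

The upper ends of the intervals have uncertainties of their own. The standard deviations quoted in Ref. [2] are 0.002 at integer $\nu$ and at most 0.001 at fractional $\nu$, so the smallest widths at $\nu=1$ are comparable to the statistical error. Those energies were also not extrapolated in $N$. At $r_s=0$, however, they agree within their errors with the bulk Laughlin energies $-1.0043$ and $-1.0363$ at $\nu=1/3$ and 1/5 [21].

The width of each interval limits what any better wavefunction can gain. At $\nu=1/3$ and the tabulated $r_s\le50$, no state, whether liquid or crystal and of whatever spin, lies more than about 0.6% below the VMC energy. Any fixed-phase or neural-network state that improves on that energy has a smaller error still. For example, Qian *et al.* [6] find $-0.41112\,e^2/\epsilon\ell$ for twelve electrons at $r_s=\sqrt6$. Our bulk bound at this density, with $R=22$, is $-0.4128\,e^2/\epsilon\ell$.

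At $r_s=0$ and $\nu=1/3$ the bootstrap is sharper than our bound. It gives $-1.0067$ against our $-1.0089$, where the best estimate of the energy is $-1.0047$ [9]. The VMC energy passes below the bootstrap value near $r_s=3$, which shows directly that the projected bound cannot be used at finite $r_s$.

Two-sided bounds also constrain the exact ground state. For $\nu\le1$ we have $k=2\bar n/\nu$, where $\bar n$ is the mean Landau-level index. Using the ground state at $r_s$ as a trial state in (22) at $r_s'>r_s$ gives

$$\bar n(r_s)\ \le\ \frac\nu2\;\frac{\bar\varepsilon_{xc}(r_s,\nu)-\bar\varepsilon_{xc}(r_s',\nu)}{1/r_s-1/r_s'}. \tag{23}$$

We insert the upper bound at $r_s$ and the lower bound at the next tabulated density. The fraction of electrons outside the LLL cannot exceed $\bar n$. At $\nu=1/3$ it is then at most about 0.5%, 4% and 10% at $r_s=2$, 10 and 20.

The amplitude is constrained as well. Writing $u=u_B\,(u/u_B)$ in (11) and integrating by parts, we find that the exact energy per particle exceeds the bound by precisely

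$$\frac1{2RN}\int u^2\,|\nabla\ln u-\nabla\ln u_B|^2+\frac1{2r_sN}\int|w+g|^2. \tag{24}$$

At $\nu=1/3$, $r_s=20$ and $R=40$, Table I implies $(2N)^{-1}\int u^2|\nabla\ln u-\nabla\ln u_B|^2\lesssim0.24$. This is a tenth of $t_B(40)=2.29$ [20]. In this mean-square sense, the modulus of the exact electron wavefunction is close to the ground state of zero-field bosons.

The bound has definite limits. It uses neither Fermi statistics nor the quantization of vorticity, so it has no cusps at fractional filling and gives no estimate of the gaps computed in Ref. [2]. It is also weaker at other fillings. At $\nu=1/2$ and $r_s=0$ it gives $-0.974$, about 5% below the composite-fermion energy [22]. For polarized electrons at $\nu=2$ it is within 1% only for $r_s\gtrsim20$. For the softened interaction of Ref. [2] it remains valid, but we know of no Bose energies with which to evaluate it (see Appendix B).

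## V. Summary

We have shown that every antisymmetric matrix field of norm less than one on configuration space defines a sign-free Hamiltonian whose energy lies below that of electrons in a magnetic field. The best such bound is exact for harmonic systems. The simplest choice compares the electron gas with a heavier charged Bose gas at zero field. Together with existing Monte Carlo energies, it determines the exchange-correlation energy at $\nu=1$, 1/3, 1/5 and 1/7 from both sides to better than 1%, with all Landau levels included. It also supplies an explicit constraint on CDFT parameterizations at all other filling factors.

## Appendix A: Exactness for harmonic systems

Consider distinguishable particles in the plane, with $F$ constant and $V=\frac12X\cdot KX$, where $K$ is positive definite. For a crystal, $X$ is the displacement from the lattice sites, and the center of mass is held by an arbitrarily weak spring. Equation (11) holds for rapidly decaying $\psi$, so (13) applies. We must find a $C$ which gives equality.

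In a linear gauge $H$ is a positive quadratic Hamiltonian, and its ground state is Gaussian. Thus

$$u\propto e^{-X\cdot MX/2},\qquad w=u\,LX, \tag{A1}$$

with $M$ real, symmetric and positive definite, and $L$ real.

The imaginary part of the Schrödinger equation is $\nabla\cdot(u^2LX)=0$, or $\mathrm{tr}\,L-2X\cdot MLX=0$ for all $X$. Hence $ML$ is antisymmetric. The real part is

$$-\nabla^2u+|LX|^2u+2r_s(V-E)u=0,$$

and its quadratic terms give

$$M^2-L^TL=r_sK. \tag{A2}$$

Now choose $C^T=LM^{-1}=M^{-1}(ML)M^{-1}$. This matrix is antisymmetric, and by (A2)

$$1-CC^T=r_s\,M^{-1}KM^{-1}>0, \tag{A3}$$

so it is admissible. Moreover $g=C^T\nabla u=-u\,LX=-w$, and (11) gives $E=\langle u|H_C|u\rangle$. Finally, (A3) implies

$$-\nabla\cdot(1-CC^T)\nabla u=\Big\{\mathrm{tr}\big[(1-CC^T)M\big]-r_s\,X\cdot KX\Big\}u .$$

The quadratic term cancels $V$ in (12), so $u$ is an eigenfunction of $H_C$. Being positive, it is the ground state, and $E_C=E$.

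## Appendix B: The softened interaction

Reference [2] also considers the interaction

$$\frac1{\sqrt{r^2+\lambda^2}}=\frac2{\sqrt\pi}\int_0^\infty ds\;e^{-s^2\lambda^2}e^{-s^2r^2}. \tag{B1}$$

Equations (3) and (15) hold unchanged if $e_B$ is computed with this interaction. A cruder bound follows from standard positivity arguments and needs no numerical input.

For the pair potential $e^{-s^2r^2}$, the jellium energy per particle is at least $-\frac12$, because the Fourier transform is positive. It is also at least the background term $-1/(2s^2)$, because the potential itself is positive. Since $k\ge0$ in (22),

$$\bar\varepsilon_{xc}\ \ge\ -\frac1{\sqrt\pi}\int_0^\infty ds\;e^{-s^2\lambda^2}\min(1,s^{-2})\ \ge\ -\frac2{\sqrt\pi}\approx-1.128. \tag{B2}$$

The values in the arXiv version of Ref. [2] for $\lambda=0.2$, 0.5 and 1.0 are about $-1.7$, $-3.2$ and $-4.8$. They lie below (B2), so they cannot be exchange-correlation energies as defined by (2), and we have not used them.

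## References

1. G. Vignale and M. Rasolt, Phys. Rev. Lett. **59**, 2360 (1987); Phys. Rev. B **37**, 10685 (1988).
2. R. Price and S. Das Sarma, arXiv:cond-mat/9509170.
3. G. Ortiz, D. M. Ceperley and R. M. Martin, Phys. Rev. Lett. **71**, 2777 (1993).
4. J. Zhao, Y. Zhang and J. K. Jain, Phys. Rev. Lett. **121**, 116802 (2018).
5. I. Sodemann and A. H. MacDonald, Phys. Rev. B **87**, 245425 (2013).
6. Y. Qian, T. Zhao, J. Zhang, T. Xiang, X. Li and J. Chen, arXiv:2412.14795.
7. Y. Teng, D. D. Dai and L. Fu, arXiv:2412.00618; A. Abouelkomsan and L. Fu, arXiv:2602.03927.
8. Q. Gao, R. A. Lanzetta, P. Ledwith, J. Wang and E. Khalaf, arXiv:2409.10619.
9. Q. Gao and T. Wang, arXiv:2610.21317.
10. L. Bonsall and A. A. Maradudin, Phys. Rev. B **15**, 1959 (1977).
11. OpenAI, *Universal optimality of the triangular lattice*, preprint (2026), github.com/openai/math.
12. B. Simon, Phys. Rev. Lett. **36**, 1083 (1976).
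13. M. Loss and B. Thaller, Commun. Math. Phys. **186**, 95 (1997).
14. J. Dolbeault, M. J. Esteban, A. Laptev and M. Loss, arXiv:1706.02950.
15. S. Sen and E. I. Tellgren, arXiv:1805.06043.
16. S. M. Girvin and A. H. MacDonald, Phys. Rev. Lett. **58**, 1252 (1987); S. C. Zhang, T. H. Hansson and S. Kivelson, *ibid.* **62**, 82 (1989).
17. E. A. Carlen, J. Funct. Anal. **97**, 231 (1991).
18. N. D. Drummond and R. J. Needs, Phys. Rev. Lett. **102**, 126402 (2009); arXiv:1002.2101.
19. P. K. Lam and S. M. Girvin, Phys. Rev. B **30**, 473 (1984).
20. S. De Palo, S. Conti and S. Moroni, Phys. Rev. B **69**, 035109 (2004); arXiv:cond-mat/0306145, Table I and Eq. (1).
21. D. Levesque, J. J. Weis and A. H. MacDonald, Phys. Rev. B **30**, 1056 (1984).
22. J. K. Jain, *Composite Fermions* (Cambridge University Press, 2007).

**Table I.** Bounds on $\bar\varepsilon_{xc}$ for the Coulomb interaction, in units of $e^2/\epsilon a$. The lower bound is Eq. (15) at the listed $R$, and $r_s=0$ denotes the LLL limit. We use the simulated $e_B$ at $R=5$, 20 and 40, Eq. (20) for starred entries, and Eq. (19) otherwise. The upper bound is the VMC fit of Ref. [2], except that the first entry is the exact value $-\sqrt\pi/2$. The classical bound is $-1.1061$ throughout.

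| $\nu$ | $r_s$ | $R$ | $e_B(R)$ | Diamagnetic bound | **Lower bound** | Upper bound | Width (%) |
|---|---|---|---|---|---|---|---|
| 1 | 0 | 4 | −0.7694 | −0.974 | **−0.8944** | −0.8862 | 0.9 |
| 1 | 2 | 5 | −0.7976 | −0.974 | **−0.9103** | −0.9085 | 0.2 |
| 1 | 5 | 8 | −0.8512 | −0.974 | **−0.9288** | −0.9267 | 0.2 |
| 1 | 10 | 12 | −0.8913 | −0.974 | **−0.9505** | −0.9472 | 0.3 |
| 1 | 20 | 22 | −0.9409 | −0.984 | **−0.9758** | −0.9720 | 0.4 |
| 1 | 35 | 37 | −0.9750 | −1.000 | **−0.9969** | −0.9920 | 0.5 |
| 1/3 | 0 | 20 | −0.9339 | −1.051 | **−1.0089** | −1.0040 | 0.5 |
| 1/3 | 2 | 22 | −0.9409 | −1.051 | **−1.0107** | −1.0057 | 0.5 |
| 1/3 | 10 | 30 | −0.9621 | −1.051 | **−1.0171** | −1.0118 | 0.5 |
| 1/3 | 20 | 40 | −0.9797 | −1.051 | **−1.0237** | −1.0178 | 0.6 |
| 1/3 | 35 | 50 | −0.9917 | −1.051 | **−1.0305** | −1.0246 | 0.6 |
| 1/3 | 50 | 65 | −1.0049\* | −1.051 | **−1.0361** | −1.0297 | 0.6 |
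| 1/5 | 0 | 50 | −0.9917 | −1.073 | **−1.0417** | −1.0355 | 0.6 |
| 1/5 | 10 | 50 | −0.9917 | −1.073 | **−1.0445** | −1.0380 | 0.6 |
| 1/5 | 20 | 65 | −1.0049\* | −1.073 | **−1.0469** | −1.0402 | 0.6 |
| 1/5 | 50 | 90 | −1.0200\* | −1.073 | **−1.0534** | −1.0454 | 0.8 |
| 1/7 | 0 | 75 | −1.0119\* | −1.082 | **−1.0585** | −1.0507 | 0.7 |
| 1/7 | 10 | 90 | −1.0200\* | −1.082 | **−1.0601** | −1.0519 | 0.8 |
| 1/7 | 20 | 90 | −1.0200\* | −1.082 | **−1.0614** | −1.0529 | 0.8 |
| 1/7 | 50 | 125 | −1.0330\* | −1.082 | **−1.0646** | −1.0557 | 0.8 |
| 2 | 10 | 11 | −0.8832 | −0.974 | **−0.9681** | −0.9458 | 2.4 |
| 2 | 20 | 21 | −0.9375 | −0.984 | **−0.9820** | −0.9730 | 0.9 |
| 2 | 35 | 36 | −0.9734 | −1.000 | **−0.9996** | −0.9938 | 0.6 |
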